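# A Short Proof that Satisfiability of Temporal Stream Logic modulo Theories is Highly Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkbeiner, Heim, and Passing showed that satisfiability of Temporal Stream Logic (TSL) is neither semi-decidable nor co-semi-decidable modulo uninterpreted functions, equality, and Presburger arithmetic. Their proof forces an uninterpreted predicate to act as equality on numbers and then runs a program on one input after another. In this paper, we give a proof that needs neither step. The cells of our formula only count, each at its own fixed speed, and the formula describes an invariant of a counter machine instead of its runs. It uses only unary predicates, and a single argument covers all three theories.

## 1 Introduction

Linear-time temporal logic (LTL) [13] describes how the control state of a reactive system evolves. Temporal Stream Logic (TSL) [5] adds data: values are stored in cells, changed by updates such as $[\![ x \leftarrowtail f(y) ]\!]$, and inspected by predicates. In TSL modulo theories [4], a first-order theory constrains the meaning of the function and predicate symbols.

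Finkbeiner, Heim, and Passing proved that neither the satisfiable nor the unsatisfiable TSL formulas can be enumerated, even if all symbols are uninterpreted [4, Thms. 4–6]. They reduce from the universal halting problem in two stages. First, a nested loop, verified by induction, makes a binary predicate behave like equality on the terms $z, f(z), f^2(z), \dots$. Second, this predicate is used to execute a GOTO program, which is restarted on the next input whenever it halts. The theory of equality receives a number encoding of its own.

In this paper, we reduce from the same problem without executing any program. The idea is to *use time as a quantifier over numbers*. A cell to which $f$ is applied $a$ times per step holds $f^{an}(z)$ after $n$ steps. With several such cells, the operator $\Box$ can thus state that, for all $n$, if $p$ holds on $an+b$, then $p'$ holds on $cn+d$. In Minsky's encoding by prime powers, every step of a counter machine has this form. Hence, a formula can state that some set of configurations contains an initial configuration, is closed under steps, and avoids the halting location. Such a set exists if, and only if, the machine fails to halt on some input.

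No two values are ever compared, and so the encoding of equality disappears. The program counter, the frame conditions, and the restart loop disappear with the simulation. The complete proof is given in Section 3. Two supplements follow: Section 4 treats Presburger arithmetic without uninterpreted symbols, and Appendix A shows that the same counting cells yield $\Sigma^1_1$-hardness.

## 2 Preliminaries

**TSL modulo theories.** We recall the definitions of [4]. *Terms* are built from finitely many cells and from function symbols. TSL formulas are built from predicate terms $p(\tau_1,\dots,\tau_k)$ and *updates* $[\![ x \leftarrowtail \tau ]\!]$ with the Boolean and temporal operators of LTL. We only need $\bigcirc$ (next), $\Diamond$ (eventually), and $\Box$ (always).

An *execution* consists of a set of values, an assignment $\langle\cdot\rangle$, and a computation $\varsigma$. The assignment interprets the symbols and gives each cell its value at time $0$. The computation chooses a term $\varsigma_t(x)$ for each time $t \in \mathbb{N}_0$ and each cell $x$. The value of $x$ at time $t+1$ is the value of $\varsigma_t(x)$ at time $t$. At time $t$, the update $[\![ x \leftarrowtail \tau ]\!]$ holds if $\varsigma_t(x)$ is syntactically $\tau$, and a predicate term holds if it is true for the current values of the cells. An execution *satisfies* a formula if the formula holds at time $0$.

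A formula is *satisfiable (valid) in a theory* $T$ if it is satisfied by some (every) execution whose values and assignment form a model of $T$. We consider the theory $T_U$ of uninterpreted functions, which has no axioms, the theory $T_E$ of equality, and Presburger arithmetic $T_{\mathbb N}$. As in the reduction of [4, App. C], uninterpreted predicate symbols are available in all three. Section 4 drops this convention for $T_{\mathbb N}$.

**Counter machines.** A *counter machine* $M$ has finitely many counters over $\mathbb{N}_0$ and a finite set $L$ of locations, including a start location $s$ and a halting location $h$. Each location $\ell \neq h$ carries one instruction of the following two kinds:

- $\mathrm{Inc}(r,\ell')$: increment counter $r$ and go to $\ell'$.
- $\mathrm{Dec}(r,\ell',\ell'')$: if counter $r$ is positive, decrement it and go to $\ell'$; otherwise go to $\ell''$.

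We call $M$ *total* if it reaches $h$ from $s$ for all initial contents of its counters. Our proof relies only on the following classical fact.

**Proposition 1 (Universal Halting Problem).** *Totality of counter machines is neither semi-decidable nor co-semi-decidable.*

Indeed, totality of partial computable functions is $\Pi^0_2$-complete [14]. Every such function is computed by an effectively obtainable counter machine that starts with the input in one counter and zero in the others [12]. Prefixing this machine with loops that empty the other counters gives the form above.

## 3 Undecidability of TSL Satisfiability

In this section, we prove the undecidability theorem of [4] for the three theories at once.

**Theorem 1 (Undecidability of TSL modulo Theories).** *Let $T$ be one of $T_U$, $T_E$, and $T_{\mathbb N}$. Neither satisfiability nor validity of TSL formulas in $T$ is semi-decidable or co-semi-decidable.*

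First, we write the steps of a counter machine as linear rules. Afterwards, we express these rules in TSL.

### 3.1 Machine Steps as Linear Rules

Let $M$ be a counter machine. We name its counters by distinct primes and let $R$ be the set of these primes. A number $m \geq 1$ represents the contents in which counter $r$ holds the exponent of $r$ in $m$. All contents are represented by some $m$, and prime factors outside $R$ are ignored. A *configuration* is a pair $(\ell,m)$ with $\ell \in L$ and $m \geq 1$.

Incrementing counter $r$ multiplies $m$ by $r$, decrementing it divides $m$ by $r$, and the counter is zero if, and only if, $r$ does not divide $m$. Hence, the steps of $M$ are exactly the instances, for $n \in \mathbb{N}_0$, of the following finitely many *rules*:

$$
\begin{array}{lll}
\ell : \mathrm{Inc}(r,\ell') & (\ell,\ n+1) \to (\ell',\ rn+r), & \\[2pt]
\ell : \mathrm{Dec}(r,\ell',\ell'') & (\ell,\ rn+r) \to (\ell',\ n+1), & \\[2pt]
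& (\ell,\ rn+j) \to (\ell'',\ rn+j) & \text{for } 1 \le j < r.
\end{array}
$$

Every rule has the form $(\ell, an+b) \to (\ell', cn+d)$ with $a,c \in A := \{1\} \cup R$ and $b,d \geq 1$.

### 3.2 Linear Rules in TSL

Let $z$ be a constant and let $f$ be a unary function symbol. In $T_{\mathbb N}$, we read $z$ as $0$ and $f(\tau)$ as $\tau+1$. For each $a \in A$, we use a cell $x_a$ that counts at speed $a$:

$$
\varphi_A := \bigwedge_{a \in A} \Big( [\![ x_a \leftarrowtail z ]\!] \land \bigcirc\Box\, [\![ x_a \leftarrowtail f^a(x_a) ]\!] \Big).
$$

We write $\underline{an+b}$ for the term $f^b(x_a)$. The letter $n$ is not part of the term. It is explained by the following lemma.

**Lemma 1.** *In every execution satisfying $\varphi_A$ and for all $n \in \mathbb{N}_0$, the term $f^b(x_a)$ has the value $\langle f\rangle^{an+b}(\langle z\rangle)$ at time $n+1$.*

*Proof.* Cell $x_a$ holds $\langle z\rangle$ at time $1$, and each further step applies $\langle f\rangle$ to it $a$ times. ∎

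Next, we take a unary predicate symbol $p_\ell$ for each location $\ell$. Intuitively, $p_\ell$ holds on $f^m(z)$ if the configuration $(\ell,m)$ is claimed never to halt. We define

$$
\varphi_M := \varphi_A \land \bigcirc \Big( \Diamond\, p_s(\underline{n+1}) \ \land\ \Box\, \neg p_h(\underline{n+1}) \ \land\ \Box \bigwedge \big( p_\ell(\underline{an+b}) \to p_{\ell'}(\underline{cn+d}) \big) \Big),
$$

where the last conjunction ranges over the rules $(\ell, an+b) \to (\ell', cn+d)$ of $M$.

**Lemma 2.** *Let $T$ be one of $T_U$, $T_E$, and $T_{\mathbb N}$. Then $\varphi_M$ is satisfiable in $T$ if, and only if, $M$ is not total.*

*Proof.* For an execution satisfying $\varphi_A$, let $I$ be the set of configurations $(\ell,m)$ such that $\langle p_\ell\rangle$ holds on $\langle f\rangle^m(\langle z\rangle)$. By Lemma 1, $p_\ell(\underline{an+b})$ holds at time $n+1$ if, and only if, $(\ell,an+b) \in I$. The three conjuncts under $\bigcirc$ range over the times $n+1$ with $n \in \mathbb{N}_0$. Thus, they say precisely that

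1. $I$ contains a configuration with location $s$,
2. $I$ contains no configuration with location $h$, and
3. $I$ is closed under the steps of $M$.

First, let $\varphi_M$ be satisfiable in $T$. Start $M$ in the configuration given by (1). The run stays in $I$ by (3), and hence it never halts by (2). Thus, $M$ is not total.

Second, let $M$ have a run from some $(s,m)$ that never halts. Take the values $\mathbb{N}_0$ with the usual arithmetic and equality, let $\langle z\rangle = 0$, and let $\langle f\rangle$ be the successor function. Let $\langle p_\ell\rangle$ hold on $k$ if, and only if, $(\ell,k)$ occurs in the run. This is a model of $T$. Choose any initial cell values and the computation prescribed by $\varphi_A$. Then $I$ is the set of configurations of the run, which satisfies (1)–(3). Hence, $\varphi_M$ is satisfied. ∎

*Proof of Theorem 1.* The formula $\varphi_M$ is computable from $M$. By Lemma 2, $M$ is total if, and only if, $\varphi_M$ is unsatisfiable in $T$, i.e., if, and only if, $\neg\varphi_M$ is valid in $T$. The claim follows with Proposition 1. ∎

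Note that $\langle f\rangle$ need not be injective: conditions (1)–(3) rule out halting even if several numbers denote the same value. Furthermore, the computation only uses updates that occur in $\varphi_M$. Theorem 1 therefore also holds for *finitary* satisfiability and validity in the sense of [4].

**Example 1.** Let $s$ carry the instruction $\mathrm{Dec}(2,s,h)$. Its two rules yield the implications

$$
p_s(f^2(x_2)) \to p_s(f(x_1)) \qquad\text{and}\qquad p_s(f(x_2)) \to p_h(f(x_2)).
$$

Suppose that $p_s$ holds on $f^6(z)$. By the first implication at time $3$, it holds on $f^3(z)$. By the second implication at time $2$, $p_h$ holds on $f^3(z)$, which $\varphi_M$ forbids. Thus, the run $(s,6) \to (s,3) \to (h,3)$ is detected although its steps are checked in the opposite order.

## 4 Presburger Arithmetic without Uninterpreted Symbols

In this section, we show that the result for $T_{\mathbb N}$ does not depend on the availability of uninterpreted predicates. With addition and equality at hand, the rules of Section 3.1 can be applied directly.

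**Theorem 2 (Undecidability in Pure Presburger Arithmetic).** *Theorem 1 holds for $T_{\mathbb N}$ even if formulas may only use the symbols $0$, $1$, $+$, and $=$.*

*Proof.* We take the locations of $M$ to be numbers and write numbers and multiples as sums. Cells $l$ and $v$ store a configuration. Cell $u$, whose updates are unconstrained, guesses the instance of a rule. Cells $w$ and $y$ prevent a nonstandard initial value of $v$. Let

$$
\begin{aligned}
\psi_M :={} & (l = s) \land (v = w) \land (y = 1) \land \Box\big([\![ w \leftarrowtail w ]\!] \land [\![ y \leftarrowtail y+1 ]\!]\big) \land \Diamond (y = w) \\
& \land\ \Box \bigvee \big( (l = \ell) \land (v = au+b) \land [\![ l \leftarrowtail \ell' ]\!] \land [\![ v \leftarrowtail cu+d ]\!] \big),
\end{aligned}
$$

where the disjunction ranges over the rules of $M$. As before, it suffices to show that $\psi_M$ is satisfiable if, and only if, $M$ is not total.

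First, let $M$ have an infinite run from $(s,m)$ whose $t$-th step is instance $n_t$ of rule $\rho_t$. Over $\mathbb{N}_0$, start $l,v,w,y,u$ with $s,m,m,1,n_0$. At time $t$, update $l$ and $v$ according to $\rho_t$, update $w$ and $y$ as prescribed, and update $u$ with the numeral $n_{t+1}$. This execution satisfies $\psi_M$.

Second, let $\psi_M$ be satisfied in some model of $T_{\mathbb N}$. By its first line, $(l,v)$ initially holds $(s,m)$ for a standard number $m \geq 1$. Suppose that $(l,v)$ holds a configuration at time $t$, and consider a disjunct that is true at time $t$. Since $a \geq 1$, Presburger arithmetic proves for every numeral $k$ that $au+b = k$ implies $u = 0 \lor \dots \lor u = k$. Hence, $u$ holds a standard number, and the two updates perform a step of $M$. By induction, $M$ has an infinite run from $(s,m)$. ∎

## 5 Related Work

The closest work is [4], to which Theorem 1 and the choice of the universal halting problem are due. There, satisfiability corresponds to totality, whereas here it corresponds to non-totality. Since totality is neither semi-decidable nor co-semi-decidable, both reductions prove the theorem. The reduction of [4] moreover makes satisfiability $\Pi^0_2$-hard, which is subsumed by Theorem 3 in Appendix A. Plain undecidability for TSL was shown earlier with Post's correspondence problem [5]. For uninterpreted programs, Mathur et al. [11] simulate counter machines with the help of equality tests.

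The ingredients of our reduction are classical. Storing counters as prime exponents is due to Minsky [12], and Conway [2] described computations by maps that are linear on residue classes. Kurtz and Simon [9] proved a generalized Collatz problem for such maps to be $\Pi^0_2$-complete; we do not use their result. Variables that move along $z, f(z), f^2(z), \dots$ like reading heads appear in the work of Luckham, Park, and Paterson on program schemes [10].

Expressing machine steps by implications between predicates is a standard technique for the classical decision problem, going back to Büchi, Aanderaa, and Börger (see [1]). Downey [3] encoded reachability in counter machines in Presburger arithmetic with a unary predicate. Halpern [6] showed that validity in this logic is $\Pi^1_1$-complete, and Horbach, Voigt, and Weidenbach [8] studied its universal fragment. Our contribution is the observation that cells with different speeds make such encodings available in TSL, without quantifiers, addition, or equality.

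## 6 Conclusion

We have reproved that TSL satisfiability and validity are neither semi-decidable nor co-semi-decidable in $T_U$, $T_E$, and $T_{\mathbb N}$. The proof uses one formula, which describes an invariant of a counter machine. It also shows that high undecidability needs no interaction between control and data: it already arises with one unary function, unary predicates, and updates that are fixed in advance.

## References

1. Börger, E., Grädel, E., Gurevich, Y.: The Classical Decision Problem. Springer (1997)
2. Conway, J.H.: Unpredictable iterations. In: Proc. 1972 Number Theory Conference, Boulder, pp. 49–52 (1972)
3. Downey, P.J.: Undecidability of Presburger arithmetic with a single monadic predicate letter. Tech. rep., Harvard University (1972)
4. Finkbeiner, B., Heim, P., Passing, N.: Temporal stream logic modulo theories. In: FoSSaCS (2022). Numbering refers to the full version, arXiv:2104.14988
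5. Finkbeiner, B., Klein, F., Piskac, R., Santolucito, M.: Temporal stream logic: Synthesis beyond the Bools. In: CAV (2019). arXiv:1712.00246
6. Halpern, J.Y.: Presburger arithmetic with unary predicates is $\Pi^1_1$ complete. J. Symb. Log. 56(2), 637–642 (1991)
7. Harel, D.: Recurring dominoes: Making the highly undecidable highly understandable. Ann. Discrete Math. 24, 51–72 (1985)
8. Horbach, M., Voigt, M., Weidenbach, C.: The universal fragment of Presburger arithmetic with unary uninterpreted predicates is undecidable. arXiv:1703.01212 (2017)
9. Kurtz, S.A., Simon, J.: The undecidability of the generalized Collatz problem. In: TAMC (2007)
10. Luckham, D.C., Park, D.M.R., Paterson, M.S.: On formalised computer programs. J. Comput. Syst. Sci. 4(3), 220–249 (1970)
11. Mathur, U., Madhusudan, P., Viswanathan, M.: Decidable verification of uninterpreted programs. Proc. ACM Program. Lang. 3(POPL) (2019)
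12. Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
13. Pnueli, A.: The temporal logic of programs. In: FOCS (1977)
14. Rogers, H.: Theory of Recursive Functions and Effective Computability. McGraw-Hill (1967)

## A A Stronger Lower Bound

This appendix is not needed for Theorems 1 and 2. It shows that Lemma 1 also places satisfiability outside the arithmetical hierarchy.

**Theorem 3 ($\Sigma^1_1$-Hardness).** *TSL satisfiability in $T_U$, $T_E$, and $T_{\mathbb N}$, with uninterpreted predicates as in Section 2, is $\Sigma^1_1$-hard already for three cells.*

*Proof.* Harel [7] showed that the following problem is $\Sigma^1_1$-complete. Given a finite set $D$ of tiles, relations $H,V \subseteq D \times D$, and $d_0 \in D$, decide whether there is a *recurring tiling*. This is a map $g : \mathbb{N}_0^2 \to D$ with $(g(i,j),g(i+1,j)) \in H$ and $(g(i,j),g(i,j+1)) \in V$ for all $i,j$, and with $g(i,0) = d_0$ for infinitely many $i$.

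Intuitively, we place position $(i,j)$ at the number $2^i3^j$. Take unary predicates $q$ and $p_d$ for $d \in D$, and let $\mathit{tile}_d(\tau) := p_d(\tau) \land \bigwedge_{e \neq d} \neg p_e(\tau)$. Consider the formula $\varphi_{\{1,2,3\}} \land \bigcirc(\varphi_1 \land \varphi_2 \land \varphi_3)$, where

$$
\begin{aligned}
\varphi_1 &:= \Box \bigvee_{(d,e) \in H,\ (d,e') \in V} \big( \mathit{tile}_d(\underline{n+1}) \land \mathit{tile}_e(\underline{2n+2}) \land \mathit{tile}_{e'}(\underline{3n+3}) \big), \\
\varphi_2 &:= \Box \big( (q(\underline{2n+2}) \to q(\underline{n+1})) \land \neg q(\underline{2n+3}) \big), \\
\varphi_3 &:= \Box\Diamond \big( q(\underline{n+1}) \land \mathit{tile}_{d_0}(\underline{n+1}) \big).
\end{aligned}
$$

First, let the formula be satisfied. We say that a predicate holds on $m$ if it holds on $\langle f\rangle^m(\langle z\rangle)$. By Lemma 1 and $\varphi_1$, every $m \geq 1$ carries a unique tile $\theta(m)$, with $(\theta(m),\theta(2m)) \in H$ and $(\theta(m),\theta(3m)) \in V$. By $\varphi_2$, if $q$ holds on $2^ik$ with $k$ odd, then it holds on $k$, and hence $k = 1$. By $\varphi_3$, we thus have $\theta(2^i) = d_0$ for infinitely many $i$. Therefore, $g(i,j) := \theta(2^i3^j)$ is a recurring tiling.

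Second, let $g$ be a recurring tiling. Choose the values, $\langle z\rangle$, $\langle f\rangle$, and the computation as in the proof of Lemma 2. For $k$ coprime to $6$, let $p_d$ hold on $2^i3^jk$ if, and only if, $d = g(i,j)$. Let $q$ hold exactly on the powers of two, including $1$. By Lemma 1, this execution satisfies the formula. ∎
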